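\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CPo}{\mathrm{CPo}}
\newcommand{\CBin}{\mathrm{CBin}}
\newcommand{\bp}{b_{\mathbf p}}
\newcommand{\lst}{\leq_{\mathrm{st}}}

\begin{document}

\title{On the maximum entropy of compound Poisson measures:\\
a proof by exchanging summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnson, Kontoyiannis and Madiman showed that a log-concave compound
Poisson distribution with log-concave summands has maximal entropy
among the random sums whose number of terms is ultra log-concave with
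the same mean. We prove this with a single telescoping sum: the terms
of the competing sum are removed, and those of the compound Poisson sum
are inserted, one at a time in random order. The argument needs neither
the semigroup calculus of the original proof nor the convex ordering
theorems behind the later proof by Yu. Like Yu's, it does not require
log-concave summands. The same exchange proves the compound binomial
theorem, and it covers the larger classes of counting distributions
considered by Daly.
\end{abstract}

\section{Introduction}

Several classical limit laws are also the solutions of maximum entropy
problems. The best known is the Gaussian, which maximizes entropy for a
given variance; this fact underlies the entropic form of the central
limit theorem \cite{barron}. For the law of small numbers, Shepp and
Olkin \cite{shepp} identified the binomial as the maximizer among sums
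of $n$ independent indicators with a given mean. Harremo\"es
\cite{harremoes} deduced the corresponding Poisson bound, and Johnson
\cite{johnson} extended it to all ultra log-concave distributions. This
note concerns the compound versions of these results, due to Johnson,
Kontoyiannis and Madiman \cite{jkm08,jkm13}.

Write $H(P)=-\sum_xP(x)\log P(x)$ for the entropy of a distribution $P$
on $\Z_+=\{0,1,\ldots\}$, and $\Pi_\lambda$ for the Poisson mass function
with mean $\lambda$. A nonnegative sequence $R$ is {\em log-concave} if
its support is an interval and $R(x)^2\geq R(x-1)R(x+1)$ for $x\geq1$.
A distribution $P$ is {\em ultra log-concave} if $P/\Pi_\lambda$ is
log-concave. Equivalently, its support is an interval on which
$(m+1)P(m+1)/P(m)$ is nonincreasing.

\begin{definition}
For distributions $P$ on $\Z_+$ and $Q$ on $\Nat=\{1,2,\ldots\}$, let
$$C_QP=\sum_{m\geq0}P(m)Q^{*m},$$
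where $Q^{*m}$ is the law of a sum of $m$ independent terms with law $Q$.
We write $\CPo(\lambda,Q)$ for $C_Q\Pi_\lambda$, and $\CBin(n,p,Q)$ for
$C_QP$ with $P$ binomial$(n,p)$. For $\mathbf p\in[0,1]^n$, the law of
a sum of independent Bernoulli$(p_i)$ variables is denoted by $\bp$.
\end{definition}

We prove the following two statements. The second is the main one.

\begin{theorem}\label{thm:bin}
Let $0<\lambda\leq n$. If $\CBin(n,\lambda/n,Q)$ is log-concave, then
$$H(\CBin(n,\lambda/n,Q))=\max\Big\{H(C_Q\bp)\;:\;
\mathbf p\in[0,1]^n,\ p_1+\cdots+p_n=\lambda\Big\}.$$
\end{theorem}

\begin{theorem}\label{thm:poi}
Let $\lambda>0$. If $\CPo(\lambda,Q)$ is log-concave, then
$$H(\CPo(\lambda,Q))=\max\Big\{H(C_QP)\;:\;
P\mbox{ ultra log-concave with mean }\lambda\Big\}.$$
\end{theorem}

In \cite{jkm08} both theorems also assume that $Q$ is log-concave, and
the first carries a condition on the tail of $Q$. The proof of
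Theorem~\ref{thm:poi} given there differentiates a cross-entropy along a
semigroup. It relies on the preservation of ultra log-concavity by that
semigroup, on the monotonicity of a compound score function, and on
uniform convergence estimates.

The extra assumptions were removed by Yu \cite{yu}, whose proof is the
simplest earlier one that we know. It combines a cross-entropy bound,
which goes back to Karlin and Rinott \cite{kr}, with two theorems on the
convex order:
\begin{itemize}
\item[(A)] if $P/R$ is log-concave and $P$, $R$ have equal means, then
$P$ is smaller than $R$ in the convex order \cite{kn,whitt};
\item[(B)] compounding preserves the convex order
\cite[Theorem~3.A.13]{ss}.
\end{itemize}
To apply (A) to Bernoulli sums, one also needs Newton's inequalities.

Here one telescoping sum takes the place of (A), (B) and Newton's
inequalities. We turn one random sum into the other by exchanging
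summands in random order, and add up the expected changes. No property
has to be carried through compounding or along a semigroup, and the only
outside result used is the nonnegativity of relative entropy. Yu's route
is already short, especially if (A) is proved by subtracting a chord, as
Marsiglietti and Melbourne do \cite{mm}. The saving that we claim over it
is in the number of ingredients rather than the number of lines. The
exchange also applies to distributions that are outside the scope of
(A), as Section~\ref{sec:weak} shows.

The devices used have a long history. Replacing summands one at a time is
Lindeberg's method \cite{lindeberg}, and averaging increments over a
random order is the idea of the Shapley value \cite{shapley}. Once
averaged over the Poisson count, our Lemma~\ref{lem:poi} is a form of
Barbour's probabilistic solution \cite{barbour} of the Stein--Chen
equation. From \cite{johnson,jkm08} we take the interpolation by
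thinning, the reduction to cross-entropy, the function $d$ in
(\ref{eq:d}), and the use of a Chebyshev-type inequality at the end. The
simplification comes from performing the exchange with the numbers of
summands held fixed. Ultra log-concavity is then applied only to $P$
itself, after the exchange is over.

Theorem~\ref{thm:poi} is proved in Section~\ref{sec:poi}, and
Theorem~\ref{thm:bin} in Section~\ref{sec:bin}.

\section{Maximum Entropy of the Compound Poisson Distribution}
\label{sec:poi}

Both proofs use three elementary facts. In them, $g$ is a distribution
on $\Z_+$ and $\phi=-\log g$, with values in $[0,\infty]$.
\begin{itemize}
\item[$(i)$] For every distribution $f$ we have
$H(f)\leq\sum_xf(x)\phi(x)$, with equality when $f=g$. This is the
nonnegativity of relative entropy.
\item[$(ii)$] If $g$ is log-concave, then $\phi$ has nondecreasing
increments, so that
\begin{equation}\label{eq:d}
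d(x):=E[\phi(x+X)]-\phi(x),\qquad X\sim Q,
\end{equation}
is nondecreasing on the support of $g$. The value $+\infty$ is allowed.
\item[$(iii)$] Suppose that $\sum_ma(m)=0$, that no negative term of $a$
follows a positive one, and that $K$ is nondecreasing. Then
$\sum_ma(m)K(m)\geq0$ whenever the series converges. Indeed, unless
$a\equiv0$ there is a first $k$ with $a(k)>0$, and every term of
$\sum_ma(m)[K(m)-K(k)]$ is nonnegative.
\end{itemize}

For the rest of this section, $g=\CPo(\lambda,Q)$ is log-concave.

\begin{definition}
Let $X_i,X'_j$ have law $Q$ and let $U,U_i,U'_j$ be uniform on $(0,1)$,
all independent. For $m,n\geq0$ and $0\leq t\leq1$, put
$$W_{m,n}(t)=\sum_{i=1}^mX_i\,\I\{U_i>t\}+\sum_{j=1}^nX'_j\,\I\{U'_j\leq t\},
\qquad K(m,n)=E\big[d(W_{m,n}(U))\big].$$
\end{definition}

Thus $m$ old summands leave and $n$ new ones arrive, each at its own
random time. An extra old summand can only increase the total, so
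by~$(ii)$,
\begin{equation}\label{eq:mono}
K(m,n)\mbox{ is nondecreasing in }m.
\end{equation}

All expectations and series below converge absolutely. The support of
$g$ is an unbounded interval containing $0$, so $g(1)>0$ and hence
$Q(1)>0$. Then $g(x)\geq\Pi_\lambda(x)Q(1)^x$ gives $\phi(x)=O(1+x^2)$.
Log-concave distributions decay at least geometrically, so ultra
log-concave distributions have all moments, as does
$Q\leq g/\Pi_\lambda(1)$. In particular, $K(m,n)=O(1+m^2+n^2)$.

\begin{lemma}\label{lem:poi}
For all $m,n\geq0$, omitting any term with coefficient zero,
$$E[\phi(W_{m,n}(1))]-E[\phi(W_{m,n}(0))]=nK(m,n-1)-mK(m-1,n).$$
\end{lemma}

\begin{proof}
The left side is the expected sum of the jumps of $\phi(W_{m,n}(t))$ at
the $m+n$ times $U_i,U'_j$, which are almost surely distinct.

At time $U'_j$ the total moves from $V$ to $V+X'_j$, where $V$ is the sum
of the other summands present. This $V$ is independent of $X'_j$ and has
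the law of $W_{m,n-1}(U)$, with $U'_j$ in the role of $U$. So each of the
$n$ arrivals contributes $K(m,n-1)$.

At time $U_i$ the total moves from $V+X_i$ to $V$, where now $V$ is
independent of $X_i$ and has the law of $W_{m-1,n}(U)$. So each of the
$m$ departures contributes $-K(m-1,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poi}]
Let $P$ be ultra log-concave with mean $\lambda$. The laws of
$W_{m,n}(0)$ and $W_{m,n}(1)$ are $Q^{*m}$ and $Q^{*n}$. Multiply
Lemma~\ref{lem:poi} by $P(m)\Pi_\lambda(n)$, sum over $m$ and $n$, and
shift indices using $n\Pi_\lambda(n)=\lambda\Pi_\lambda(n-1)$. This gives
\begin{equation}\label{eq:main}
H(g)-\sum_xC_QP(x)\phi(x)=\sum_n\Pi_\lambda(n)\sum_ma(m)K(m,n),
\end{equation}
where $a(m)=\lambda P(m)-(m+1)P(m+1)$.

The $a(m)$ sum to zero because $P$ has mean $\lambda$. No negative term
follows a positive one, because $a/P$ is nondecreasing on the support of
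$P$, while $a\leq0$ to its left and $a=0$ to its right. By
(\ref{eq:mono}) and~$(iii)$, each inner sum in (\ref{eq:main}) is
nonnegative. Now~$(i)$ yields
$$H(C_QP)\leq\sum_xC_QP(x)\phi(x)\leq H(g).$$
The bound is attained by $P=\Pi_\lambda$, which is ultra log-concave.
\end{proof}

\section{Maximum Entropy of the Compound Binomial Distribution}
\label{sec:bin}

Now let $p=\lambda/n$, let $g=\CBin(n,p,Q)$ be log-concave, and define
$\phi$ and $d$ from this $g$. We may assume that $p<1$ and $H(g)<\infty$,
since otherwise Theorem~\ref{thm:bin} is trivial. As
$$H(g)=\sum_{k=0}^n\binom nkp^k(1-p)^{n-k}\sum_xQ^{*k}(x)\phi(x),$$
the function $\phi$ is integrable under $Q^{*k}$ for each $k\leq n$. Only
sums of at most $n$ summands occur below, so all expectations are finite.

Take $B_i\sim\mathrm{Bernoulli}(p_i)$, $B'_i\sim\mathrm{Bernoulli}(p)$,
$X_i\sim Q$ and uniform times $U_i$, all independent. At time $U_i$ we
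exchange $B_i$ for $B'_i$, so that the total at time $t$ is
$$W(t)=\sum_{i=1}^nX_i\big(B_i\,\I\{U_i>t\}+B'_i\,\I\{U_i\leq t\}\big).$$
Let $V_i$ be $W(U_i)$ with its $i$th term deleted. Adding the jumps of
$\phi(W(t))$ gives, almost surely,
\begin{equation}\label{eq:jumps}
\phi(W(1))-\phi(W(0))
=\sum_{i=1}^n(B'_i-B_i)\big[\phi(V_i+X_i)-\phi(V_i)\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
Label the parameters so that $p_1\geq\cdots\geq p_n$. We have
$W(0)\sim C_Q\bp$ and $W(1)\sim g$, and for each $i$ the variables
$B_i,B'_i,X_i,V_i$ are independent. Taking expectations in
(\ref{eq:jumps}),
$$H(g)-\sum_xC_Q\bp(x)\phi(x)=\sum_{i=1}^n(p-p_i)\,E[d(V_i)].$$
The laws of $V_i$ and $V_{i+1}$ arise from the same construction, applied
to the list $\mathbf p$ with $p_i$ or $p_{i+1}$ deleted, respectively.
Passing from the first list to the second raises one entry from $p_{i+1}$
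to $p_i$, which stochastically increases the total. So $E[d(V_i)]$ is
nondecreasing in $i$, by~$(ii)$. The numbers $p-p_i$ are nondecreasing
and sum to zero, so the right side is nonnegative by~$(iii)$. Hence
$H(C_Q\bp)\leq H(g)$ by~$(i)$, with equality when every $p_i$ equals~$p$.
\end{proof}

\section{Weaker Conditions on the Number of Summands}
\label{sec:weak}

The two proofs are now complete. This section records what else they
give. For distributions on $\Z_+$, write $R\lst R'$ if
$\sum_mR(m)K(m)\leq\sum_mR'(m)K(m)$ for every nondecreasing $K$. For $P$
with mean $\lambda>0$, define the distributions
$$P^{\#}(m)=\frac{(m+1)P(m+1)}{\lambda},\qquad
P^{\flat}(m)=\frac{(n-m)P(m)}{n-\lambda},$$
the second only when $P$ is supported on $\{0,\ldots,n\}$ and $\lambda<n$.

\begin{proposition}\label{prop:weak}
Let $P$ have mean $\lambda>0$.
\begin{itemize}
\item[(a)] If $P^{\#}\lst P$ and $\CPo(\lambda,Q)$ is log-concave, then
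$H(C_QP)\leq H(\CPo(\lambda,Q))$.
\item[(b)] If $P^{\#}\lst P^{\flat}$ and $\CBin(n,\lambda/n,Q)$ is
log-concave, then $H(C_QP)\leq H(\CBin(n,\lambda/n,Q))$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply the hypothesis to the nondecreasing function
$m(m-1)\cdots(m-k+1)$ on $\Z_+$. It shows that the $(k+1)$st factorial
moment of $P$ is at most $\lambda$ times the $k$th. So $P$ has all
moments and (\ref{eq:main}) remains valid. Its inner sums are nonnegative
by (\ref{eq:mono}), because $a=\lambda(P-P^{\#})$. Now use~$(i)$.

(b) In the construction of Section~\ref{sec:bin}, draw $N\sim P$ and let
$(B_1,\ldots,B_n)$ be the indicator of a uniformly chosen set of size
$N$, independently of the other variables. Then $W(0)\sim C_QP$, and
(\ref{eq:jumps}) still holds. Given $(B_1,\ldots,B_n)$, the mean of
$d(V_i)$ is $K(\sum_{j\neq i}B_j)$, for a function $K$ that does not
depend on $i$ and is nondecreasing by~$(ii)$. The right side of
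(\ref{eq:jumps}) therefore has mean
$$E\big[p(n-N)K(N)-(1-p)NK(N-1)\big]
=np(1-p)\sum_{m=0}^{n-1}\big[P^{\flat}(m)-P^{\#}(m)\big]K(m).$$
This is nonnegative, and~$(i)$ finishes the proof.
\end{proof}

The two conditions on $P$ are Daly's \cite{daly16,daly26}. He derives a
convex ordering from each, by thinning in the first case and by a Markov
chain in the second, so Proposition~\ref{prop:weak} also follows from his
results together with those of \cite{yu}. As noted in \cite{daly26}, the
condition in~(b) holds whenever $P(m)/\binom nm$ is log-concave.

\begin{example}
Let $P$ put masses $3/8,\,1/4,\,3/8$ on $1,2,3$, so that $\lambda=2$.
Then $P^{\#}$ puts masses $3/16,\,1/4,\,9/16$ on $0,1,2$. Hence
$P^{\#}\lst P$, and the exchange argument applies. However, $P-\Pi_2$
changes sign four times, so the two-crossing argument behind {\rm(A)}
does not.
\end{example}

\end{document}
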